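\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\K}{\mathbf K}
\newcommand{\F}{\mathbf F}
\newcommand{\E}{\mathbf E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\title{Selfdual skew cyclic codes approach the Singleton bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta$ be an automorphism of order $r\geq 2$ of a finite field $\K$, and assume that a selfdual skew cyclic code of length $r$ exists. We prove that there are arbitrarily long selfdual skew cyclic codes over $\K$ whose relative distance is bounded below by an absolute constant. This relative distance tends to the Singleton bound $1/2$ as $|\K|$ grows, uniformly in $\theta$. For fixed $r$ the gap is $O(1/\log|\K|)$, the same order as in the Gilbert--Varshamov bound. Without selfduality, the Singleton bound is approached for every nontrivial automorphism and every rate $l/r$. The proofs rest on dimension estimates for determinantal varieties, and use both separable and purely inseparable lengths.
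\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Whether cyclic codes are asymptotically good is a classical open problem \cite{MW06}. One difficulty is that there are very few of them. Skew cyclic codes, introduced by Boucher, Geiselmann and Ulmer \cite{BGU07}, keep the description by a generator polynomial but are much more numerous, and computer searches among them have produced selfdual codes of record minimum distance \cite{BU09}. In this article we study how good these codes can be when the length goes to infinity.

Let $\K$ be a finite field of characteristic $p$, let $\theta$ be an automorphism of $\K$ of order $r\geq2$, and let $\F$ be its fixed field. We write $q=|\F|$ and $Q=|\K|=q^r$. A \emph{skew cyclic code} of length $n=rk$ is a left ideal of
$$\E_k:=\K[X;\theta]/(X^{rk}-1),\qquad X\kappa=\theta(\kappa)X\quad(\kappa\in\K),$$
viewed as a subspace of $\K^n$. Distances are Hamming distances, and duality refers to the standard dot product.

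We call $(\K,\theta)$ \emph{admissible} if $r=2s$ is even and either $p=2$, or $q\equiv3\pmod4$ and $s$ is odd. These are exactly the pairs for which a selfdual skew cyclic code of length $r$ exists. The existence question was settled by Boucher \cite{Bou15}. Caruso and Drain \cite{CD24} then counted selfdual skew cyclic codes when $p$ is odd and $p\nmid k$ (separable case), and gave a sampler intended for studying typical codes. They also considered the case where $k$ is a power of $p$ (purely inseparable case). These works leave the minimum distance of long codes open.

Asymptotic results are known for neighbouring families. Alahmadi, Leroy and Sol\'e \cite{ALS16} proved that module skew codes are good; there the generator need not divide $X^n-1$, and selfduality is not imposed. The method of Bazzi and Mitter \cite{BM06} gives selfdual dihedral and double circulant codes of relative distance $H_Q^{-1}(1/4)<1/4$, where $H_Q$ is the $Q$-ary entropy; see \cite{AOS18,FL21}. That method is a union bound over words of small weight, and it is limited by the size of the family. For the separable lengths used below there are only about $Q^{n/8}$ selfdual skew cyclic codes, so a union bound over all words of small weight cannot pass relative distance $1/8$.

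Our main theorem shows that these codes nevertheless come close to the Singleton bound. For a suitable absolute constant $c_0$, set
$$\eta:=\min\left(\frac{40}{\log_2q},\ \frac{c_0}{r^{1/16}}\right).$$
Since $\log_2Q=r\log_2q$, we have $\eta=O\big((\log Q)^{-1/17}\big)$ with an absolute implied constant.

\begin{theorem}\label{thm:main}
For every admissible pair $(\K,\theta)$, there exist arbitrarily long selfdual skew cyclic codes of relative distance at least $\frac12-\eta$.
\end{theorem}

\begin{theorem}\label{thm:good}
There is an absolute constant $\delta_0>0$ such that, for every admissible pair $(\K,\theta)$, there exist arbitrarily long selfdual skew cyclic codes of relative distance at least $\delta_0$.
\end{theorem}

The method also applies at other rates.

\begin{theorem}\label{thm:rates}
For every pair $(\K,\theta)$ with $r\geq2$ and every integer $l$ with $1\leq l<r$, there exist arbitrarily long skew cyclic codes of rate $l/r$ and relative distance at least $1-l/r-\eta$.
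\end{theorem}

In all three statements the alphabet is fixed while the length grows. For fixed $r$, the gap $\eta$ is $O(1/\log Q)$, as it is for a random linear code. The gap also tends to $0$ when $\F$ stays as small as $\mathbb F_2$ or $\mathbb F_3$ and $r$ grows. In that regime we use lengths $rp^a$, for which ordinary cyclic codes are asymptotically bad \cite{CMSS91}.

The two terms in $\eta$ come from different arguments. When $q$ is large, we show that the selfdual codes containing a word with prescribed zeros form a subvariety of large codimension in the variety of all selfdual codes. When $r$ is large, we sort the words of small weight by the dimension of the ideal they generate. Those generating a large ideal are removed by revealing the code one digit at a time. For the others we count ideals instead of words.

Our proofs are probabilistic and give no decoding algorithm. We obtain the order of the Gilbert--Varshamov gap for fixed $r$, but not its constant. Without the skew cyclic structure, better selfdual codes are known over large square fields \cite{Sti06}. Finally, in characteristic $2$ selfdual skew cyclic codes also exist for $r$ odd and $k$ even, and we do not treat them.

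\paragraph{Organization of the paper.}
Section~\ref{sec:modules} translates codes into Hermitian modules and records two counting lemmas. Section~\ref{sec:sep} deals with large $q$, using separable lengths. Section~\ref{sec:insep} deals with large $r$, using purely inseparable lengths, and ends with the proofs of the three theorems.

\paragraph{Conventions and notations.}
\begin{itemize}
\item We set $Y=X^r$ and write words as $f=\sum_{i<r}f_i(Y)X^i$. The coefficient of $Y^y$ in $f_i$ is the entry at position $i+ry$. The positions $ry,\dots,ry+r-1$ form the \emph{block} number $y$.
\item $\Omega$ is an algebraically closed field containing $\K$ and an element $\tau$ transcendental over $\K$. We fix $\omega\in\Omega$ with $\omega^2=-1$.
\item A basis $(u_i,v_i)_i$ is \emph{hyperbolic} for a form $h$ if $h(u_i,u_j)=h(v_i,v_j)=0$ and $h(u_i,v_j)=\delta_{ij}$.
\item $\Tr$ is the trace of $\K/\F$, and $M^\tr$ is the transpose of $M$.
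\end{itemize}

\section{From skew cyclic codes to Hermitian modules}\label{sec:modules}

\subsection{The correspondence}

We need a version of the correspondence of \cite[\S2]{CD24} that holds for all $k$ and $p$ and keeps track of coordinates.

Set $A=\F[Y]/(Y^k-1)$ and $A_\K=\K\otimes_\F A$. Let $\theta$ act on $A_\K$ through $\K$, and let $c\mapsto\bar c$ be the $\K$-linear involution with $\bar Y=Y^{-1}$. For any finite commutative $\F$-algebra $A_0$, the norm maps the units of $\K\otimes A_0$ onto those of $A_0$, and every element of norm $1$ has the form $\theta(\zeta)/\zeta$ (Hilbert~90). Applying this to $A$ and to its subring of invariants under the involution, we get units $x,\zeta\in A_\K$ with
$$\operatorname{Norm}(x)=Y,\qquad\bar\zeta=\zeta,\qquad\theta(\zeta)=\zeta/(x\bar x).$$
Dividing first $x$ and then $\zeta$ by its value at $Y=1$, we arrange that $x(1)=\zeta(1)=1$. When $p=2$ and $k$ is even, we take for $x$ and $\zeta$ the reductions of elements chosen in this way modulo $Y^{2k}-1$.

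Let $V$ denote $A_\K$ regarded as a free $A$-module of rank $r$. With $x_i=x\,\theta(x)\cdots\theta^{i-1}(x)$, define
$$h(u,v)=\Tr(\zeta u\bar v)\in A,\qquad\iota(w)=\sum_{i<r}\theta^i(w)\,x_i^{-1}X^i\in\E_k\qquad(u,v,w\in V).$$
The form $h$ is Hermitian and nondegenerate. Dimensions of $A$-modules are taken over $\F$.

\begin{proposition}\label{prop:dict}
The map $\iota$ induces an isomorphism $\K\otimes_\F V\simeq\E_k$. The map $N\mapsto C(N):=\K\otimes N$ is a bijection from the $A$-submodules of $V$ to the skew cyclic codes, and $C(N)^\perp=C(N^\perp)$.
\end{proposition}

\begin{proof}
If $(\kappa_l)$ is a basis of $\K/\F$, the Moore matrix $(\theta^i(\kappa_l))$ is invertible. Hence the $\iota(\kappa_l)$ form an $A_\K$-basis of $\E_k$, which proves the first claim.

From $x_{i+1}=x\,\theta(x_i)$ and $x_r=Y$ we get $X\iota(w)=x\,\iota(w)$. So left multiplication by $x^{-1}X$ acts on $\K\otimes V$ as $\theta\otimes\mathrm{id}$. Left ideals are the $A_\K$-submodules stable under this map, and Galois descent gives the bijection.

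Extend $h$ to $\E_k$ by $\K$-bilinearity. Since $\theta^i(\zeta)=\zeta/(x_i\bar x_i)$, we have
\begin{equation}\label{eq:h}
h(f,g)=\zeta\sum_{i<r}f_i\bar g_i.
\end{equation}
The coefficient of $Y^y$ in $\sum f_i\bar g_i$ is the dot product of $f$ and $Y^yg$. The last claim follows.
\end{proof}

For a word $f$, we let $N_f$ be the module with $C(N_f)=\E_kf$. If $f=\sum_l\kappa_l\,\iota(w_l)$ for a basis $(\kappa_l)$ of $\K/\F$, then $N_f$ is generated by the $w_l$. Multiplying $f$ on the left by a power of $X$ changes neither $N_f$ nor the weight.

\subsection{Two counting lemmas}

The first lemma is a standard use of the B\'ezout inequality \cite{Hei83}, following Heintz and Schnorr \cite{HS80}.

\begin{lemma}\label{lem:bezout}
Let $\mathcal X$ be an open subset of the common zero set of $\nu$ polynomials of degree at most $2$ on an affine space over $\Omega$. Let $\mathcal Z$ be its image under a linear projection. If $\Gamma$ is a finite subset of the target defined by polynomials of degree at most $e$, then $|\mathcal Z\cap\Gamma|\leq2^\nu e^{\dim\mathcal Z}$.
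\end{lemma}

\begin{proof}
The degrees of the components of $\overline{\mathcal X}$ add up to at most $2^\nu$, and linear projections do not increase degrees. It remains to see that an irreducible variety of dimension $d$ and degree $g$ has at most $ge^d$ points in $\Gamma$. If $d>0$, some equation of $\Gamma$ does not vanish on it. This equation cuts it into varieties of dimension $d-1$ and total degree at most $ge$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:expose}
Let $U$ be a finite-dimensional $\K$-vector space and let $\varphi:U\to\K^d$ be linear. Let $\xi_1,\dots,\xi_M$ be independent and uniform in $\F^d$. For each $i$, let $\ell_i$ be a linear form on $U$ depending only on $\xi_1,\dots,\xi_{i-1}$. Then $\varphi$ maps the common kernel of the $M$ forms $\ell_i+\xi_i\cdot\varphi$ onto $\K^d$ with probability at most $2^Mq^{-d(M-\dim U)}$.
\end{lemma}

\begin{proof}
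Let $U_i$ be the common kernel of the first $i$ forms. Call step $i$ \emph{idle} if $\varphi(U_{i-1})=\K^d$ and $U_i=U_{i-1}$. Given the past, at most one value of $\xi_i$ makes the step idle. If $\varphi(U_M)=\K^d$, then at least $M-\dim U$ steps are idle. Now sum over the possible sets of idle steps.
\end{proof}

\section{Separable selfdual codes over a large fixed field}\label{sec:sep}

\emph{Throughout this section, $(\K,\theta)$ is a fixed admissible pair.} Call an odd prime $k\neq p$ \emph{suitable} if the order of $Q$ modulo $k$ is at least $k^{1/3}$. Since $Q^i-1$ has $O(i)$ prime factors, only $O(z^{2/3})$ primes below $z$ are unsuitable. So almost all primes are suitable.

\begin{theorem}\label{thm:sep}
Assume that $\Delta:=40/\log_2q<1/2$, and set $\delta=\frac12-\Delta$. For every large enough suitable prime $k$, there is a selfdual skew cyclic code in $\E_k$ of relative distance greater than $\delta$.
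\end{theorem}

\subsection{Codes of length $r$}\label{ssec:base}

Take first $k=1$, so that $V=\K$ and $h(u,v)=\Tr(uv)$. If $p$ is odd, the discriminant of $h$ is a nonsquare. Admissibility then says exactly that $V$ has a hyperbolic basis $(u_i,v_i)_{i\leq s'}$ with $s'=s$; see \cite[\S3.1]{CD24}. If $p=2$, then $h(u,u)=h(u,1)^2$, so $h$ is alternating on $1^\perp$, with radical $\F\cdot1$. We then take a hyperbolic basis $(u_i,v_i)_{i\leq s'}$ of a complement of this radical, with $s'=s-1$.

For a matrix $B$ of size $s'$ over $\F$ with $B^\tr=-B$, let $N_B$ be spanned by the vectors $u_j+\sum_iB_{ij}v_i$, together with $1$ if $p=2$. Then $C(N_B)$ is selfdual.

\begin{lemma}\label{lem:base}
Under the assumption of Theorem~\ref{thm:sep}, some code $C(N_B)$ has distance greater than $\delta r$.
\end{lemma}

\begin{proof}
Suppose first that $q\geq4^r$. Let $S$ be a set of $s$ positions. The code has a nonzero word supported in $S$ exactly when a determinant $P_S(B)$, of degree at most $s$, vanishes. We claim that $P_S$ is not the zero polynomial. Over $\Omega$, our codes are dense in a component of the variety of selfdual codes in $\Omega^r$. This variety is irreducible if $p=2$. Otherwise it has two components, exchanged by changing the sign of one coordinate. So it is enough to find one selfdual code over $\Omega$ with no nonzero word supported in $S$. For a bijection $\pi$ from $S$ to its complement, the equations $f_{\pi(i)}=\omega f_i$ define one. Thus $\prod_SP_S$ is nonzero, of degree at most $s2^r<q$, and it does not vanish at some $B$ over $\F$. That code is MDS.

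Suppose now that $q<4^r$, so that $\Delta r>20$. Choose $B$ uniformly. A codeword $f$ satisfies $h(f,u_j)+\sum_ih(f,v_i)B_{ij}=0$ for all $j$. Unless $f$ is a constant word, some $h(f,v_i)$ is nonzero. Fix this $i$ and a set $S$ of $\lfloor\delta r\rfloor$ positions. Condition on all entries of $B$ except the $B_{ij}=-B_{ji}$ with $j\neq i$, and apply Lemma~\ref{lem:expose} to the equations with $j\neq i$, taking $U=\K^S$ and $\varphi=h(\cdot,v_i)$. Summing over $i$ and $S$, the distance is at most $\delta r$ with probability at most
$$s2^r\cdot2^sq^{-(\Delta r-2)}\leq s\,2^{3r/2-36r}<1.\qedhere$$
\end{proof}

\subsection{A random selfdual code}\label{ssec:randomsep}

Let $k$ be a suitable prime. Then $A=\F\times A'$, with $A'=\F[Y]/(1+Y+\dots+Y^{k-1})$. On the first factor we fix a selfdual skew cyclic code of length $r$, called the \emph{base code}.

Each field factor of $A'$ is either exchanged with another one by the involution, or preserved and acted on nontrivially. Hence $V\otimes_AA'$ has a hyperbolic basis $(u_i,v_i)_{i\leq s}$. Choose uniformly a matrix $B$ of size $s$ over $A'$ with $\bar B^\tr=-B$. The span of the vectors $u_j+\sum_i\bar B_{ij}v_i$ is its own orthogonal. Together with the base code, it defines a random selfdual skew cyclic code $C\subset\E_k$.

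Let $\mu\subset\Omega$ be the set of $k$-th roots of unity other than $1$. For $f\in\Omega^n$, put $f(\lambda)=(f_i(\lambda))_i\in\Omega^r$. For $\lambda\in\mu$, let $a(\lambda),b(\lambda)\in\Omega^s$ be the values at $\lambda$ of the rows $(h(f,v_i))_i$ and $(h(f,u_j))_j$. They are linear coordinates of $f(\lambda)$, and the equations of $C$ at $\lambda$ are
\begin{equation}\label{eq:chart}
b(\lambda)+a(\lambda)B(\lambda)=0.
\end{equation}

Let $\mathbb A$ be the affine space of all families $(B(\lambda))_{\lambda\in\mu}$ of matrices over $\Omega$ with $B(\lambda^{-1})=-B(\lambda)^\tr$. Let $\mathbb G$ be the variety of families $(C_\lambda)_{\lambda\in\mu}$ of $s$-dimensional subspaces of $\Omega^r$ with $C_{\lambda^{-1}}=C_\lambda^\perp$. It is a product of Grassmannians. By \eqref{eq:h}, the equations \eqref{eq:chart} identify $\mathbb A$ with a dense open subset of $\mathbb G$.

The matrices over $A'$ are the $q^{\dim\mathbb A}$ points of $\mathbb A$ satisfying $B_{ij}(\lambda^q)=B_{ij}(\lambda)^q$. So, for $\mathcal Z\subset\mathbb A$ as in Lemma~\ref{lem:bezout},
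\begin{equation}\label{eq:prob}
\Prob[B\in\mathcal Z]\leq2^\nu q^{-\operatorname{codim}\mathcal Z}.
\end{equation}

The \emph{spectrum} of a word $f$ is the set $\Lambda$ of all $\lambda\in\mu$ with $f(\lambda)\neq0$. We write $m=|\Lambda|$. The words of $C$ with $m=0$ are the $k$-fold repetitions of words of the base code. For any word over $\K$, the spectrum is stable under $\lambda\mapsto\lambda^Q$, so $m=0$ or $m\geq k^{1/3}$. Below, $o(m)$ refers to $k\to\infty$ and is uniform in all other choices. For $m>0$ we have $k=2^{o(m)}$, and there are at most $k^{m/k^{1/3}}=2^{o(m)}$ possible spectra of size $m$.

A \emph{window} is a list of $m+1$ blocks numbered $y_0,y_0+e,\dots,y_0+me$ modulo $k$, with $e\not\equiv0$. By the Vandermonde determinant, a word whose spectrum is contained in $\Lambda$ is determined by its restriction to any window. This already allows us to run the argument of \cite{BM06}, which we need for small fields.

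\begin{proposition}\label{prop:good}
Let $0<\delta'<1/r$ satisfy $H_Q(\delta')<1/(4r)$. Then $C$ has relative distance greater than $\delta'$ with probability tending to $1$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Nonzero words with $m=0$ have relative weight at least $1/r$. A word of relative weight at most $\delta'$ has relative weight at most $\delta'$ on some window. So there are at most $Q^{H_Q(\delta')rm+o(m)}$ such words with a spectrum of size $m>0$. For each of them, \eqref{eq:chart} is either inconsistent or imposes at least $sm/2=rm/4$ independent affine conditions on $B$. Apply \eqref{eq:prob} and sum over $m\geq k^{1/3}$.
\end{proof}

\subsection{A test code}

From now on, $\Delta$ and $\delta$ are as in Theorem~\ref{thm:sep}. Put $\ell=\lceil m^{2/3}\rceil$. Number the positions of a window consecutively and cut them into \emph{segments} of length $r\ell$, the last one possibly shorter. A set $S$ of positions of the window is \emph{regular} if, after deleting at most $2r\ell$ of its elements, it meets every segment in at most $\delta r\ell$ positions.

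\begin{lemma}\label{lem:regular}
A word of weight at most $\delta n$ has regular support on some window.
\end{lemma}

\begin{proof}
Choose $y_0$ and $e\not\equiv0$ uniformly. Any two blocks of the window are then a uniform pair of distinct blocks, so their weights have nonpositive covariance. The weight of a full segment thus has mean at most $\delta r\ell$ and variance at most $r^2\ell/4$. Its expected excess over $\delta r\ell$ is at most $r\sqrt\ell/2$. The expected total excess of the full segments is therefore at most $r(m+1)/(2\sqrt\ell)\leq r\ell$. The last segment contributes at most $r\ell$.
\end{proof}

Fix a spectrum $\Lambda$ of size $m>0$, a window and a regular set $S$. Let $\tilde U$ be the space of words over $\Omega$ whose spectrum is contained in $\Lambda$ and whose restriction to the window is supported in $S$. Let $U$ be its image in $\mathcal E:=\bigoplus_{\lambda\in\Lambda}\Omega^r$ under evaluation. For a point of $\mathbb G$, write $C_\Lambda=\bigoplus_{\lambda\in\Lambda}C_\lambda\subset\mathcal E$.

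A \emph{class} is a nonempty set of the form $\Lambda\cap\{\lambda,\lambda^{-1}\}$. We call a subspace of $\mathcal E$ \emph{elementary} if it is a line supported on a class of size one, or a plane supported on a class of size two. The next lemma says that some selfdual code almost avoids $U$, even after $U$ has been enlarged by many elementary subspaces.

\begin{lemma}\label{lem:test}
There exist a point of $\mathbb G$ and elementary subspaces $T_1,\dots,T_\nu$, with $\nu\geq\Delta rm/8-o(m)$, such that the sum $U^+=U\oplus T_1\oplus\dots\oplus T_\nu$ is direct and $\dim(U^+\cap C_\Lambda)=o(m)$.
\end{lemma}

\begin{proof}
Renumbering the blocks by an affine map relabels the roots by $\lambda\mapsto\lambda^e$ and multiplies each $f(\lambda)$ by a nonzero scalar. We may therefore assume that the window consists of the first $m+1$ blocks.

\emph{The code.} Set $w=2r\ell+1$. Let $\gamma\in\Omega^n$ have entries
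$$\gamma_j=\omega^j\tau^{j(j-w)}\qquad(0\leq j\leq w)$$
and zeros elsewhere. The exponents serve to make one term of a determinant dominant, as in the superregular matrices of \cite{ANP13}. Here they are also symmetric, and this gives selfduality: in the sum $\sum_j\gamma_j\gamma_{j+2y}$, the involution $j\mapsto w-2y-j$ has no fixed point and exchanges opposite terms.

Let $Z$ be the cyclic shift by two positions, so that $Z^s=Y$. We have just seen that $C^\gamma:=\Omega[Z]\gamma$ is self-orthogonal. The polynomial $\sum_j\gamma_{2j}Z^j$ vanishes at no root of unity, since its coefficients involve distinct powers of $\tau$. Hence $C^\gamma$ is free over $\Omega[Y]/(Y^k-1)$ with basis $\gamma,Z\gamma,\dots,Z^{s-1}\gamma$. Its evaluations $C_\lambda$ form a point of $\mathbb G$.

\emph{The intersection with $U$.} Delete $o(m)$ elements from $S$, so that the remaining set $S_0$ avoids the first segment and the last three, and meets each segment in at most $r\ell/2$ positions. Match the elements $z$ of $S_0$, in increasing order, to distinct even positions $2y$ of the preceding segment. Then $0<z-2y<w$, and each $Z^y\gamma$ is supported in the window.

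Consider the square matrix $(\gamma_{z-2y})$ indexed by these $y$ and by $z\in S_0$. In a nonzero term of its determinant, the exponent of $\tau$ is a constant minus $4\sum zy$. By the rearrangement inequality, the increasing matching is the only one that minimizes this exponent. So the determinant is nonzero.

The words of $\tilde U\cap C^\gamma$ are determined by their entries in $S$, and are orthogonal to all $Z^y\gamma$. Hence $\dim(\tilde U\cap C^\gamma)\leq|S\setminus S_0|$. Dropping the $s$ equations at $\lambda=1$, we obtain $\dim(U\cap C_\Lambda)=o(m)$.

\emph{The subspaces $T_i$.} To $P=\sum_{j<s}P_j(Y)Z^j$ we attach the word $g=P\gamma$ and the linear form
$$\varphi_P(f)=\sum_{\lambda\in\Lambda}f(\lambda)\cdot g(\lambda^{-1})$$
on $\mathcal E$. It vanishes on $C_\Lambda$. Its component at $\lambda$ is an injective linear function of $(P_j(\lambda^{-1}))_j$. If $g(1)=0$ and $g$ is supported in the window outside $S$, then $\varphi_P$ also vanishes on $U$, by Parseval's identity.

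Let $\mathcal P$ (resp.\ $\mathcal P'$) be the space of such $P$ for which all the $P_j$ have exponents in $[0,m/4)$ (resp.\ $[m/4,m/2)$). In either case, the restriction on exponents confines $g$ to an interval of the window of length $rm/4+o(m)$. By regularity, this interval contains at most $\delta rm/4+o(m)$ elements of $S$. So both spaces have dimension at least $\Delta rm/4-o(m)$.

We choose the $T_i$ inductively, so that the forms vanishing on $U+C_\Lambda$ restrict onto the dual of the direct sum $T_1\oplus\dots\oplus T_i$. As long as $2i<\min(\dim\mathcal P,\dim\mathcal P')$, there are nonzero $P\in\mathcal P$ and $P'\in\mathcal P'$ whose forms vanish on this sum. Pick $j,j'$ with $P_j\neq0$ and $P'_{j'}\neq0$, and consider
$$P_j(Y)P'_{j'}(Y^{-1})-P'_j(Y)P_{j'}(Y^{-1}).$$
The first product is nonzero and has exponents in $(-m/2,0)$. The second has exponents in $(0,m/2)$. This Laurent polynomial thus has fewer than $m$ nonzero roots, so it does not vanish at some $\lambda\in\Lambda$.

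If $\lambda^{-1}\notin\Lambda$, one of $\varphi_P,\varphi_{P'}$ has a nonzero component at $\lambda$, and we take for $T_{i+1}$ a line there on which it is nonzero. Otherwise $\varphi_P$ and $\varphi_{P'}$ are independent on the class $\{\lambda,\lambda^{-1}\}$, and we take a plane there on which they remain independent.

The process runs for at least $\Delta rm/8-o(m)$ steps. At the end, $\bigoplus T_i$ meets $U+C_\Lambda$ trivially, so $U^+\cap C_\Lambda=U\cap C_\Lambda$.
\end{proof}

\subsection{The codimension estimate}

We write $C_\Lambda(B)$ for the space attached to $B\in\mathbb A$.

\begin{proposition}\label{prop:codim}
Let $\mathcal Z$ be the set of $B\in\mathbb A$ such that $U\cap C_\Lambda(B)$ contains an element $f$ with $f(\lambda)\neq0$ for all $\lambda\in\Lambda$. Then $\operatorname{codim}\mathcal Z\geq\Delta rm/24-o(m)$.
\end{proposition}

\begin{proof}
Let $T=\bigoplus T_i$ and $\kappa=\dim(U^+\cap C_\Lambda)=o(m)$ be as in Lemma~\ref{lem:test}. Let $\mathcal Z_0$ be a component of $\overline{\mathcal Z}$, of codimension $z$, and let $B$ be a general point of $\mathcal Z_0$. Let $G$ be the space of linear forms on $\mathcal E$ vanishing on $U+C_\Lambda(B)$. We bound the dimension of its restriction $G|_T$ from both sides.

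\emph{Lower bound.} Since $\mathbb A$ is dense in $\mathbb G$, the system \eqref{eq:chart} restricted to $U^+$ has a minor $\Phi$ of size $\dim U^+-\kappa$ which is a nonzero polynomial on $\mathbb A$. Each coordinate of $\mathbb A$ occurs in at most two equations, so $\Phi$ has degree at most $2$ in each coordinate.

Choose $\dim\mathcal Z_0$ coordinates that are algebraically independent on $\mathcal Z_0$, and give them their values at $B$. Then $\Phi$ becomes a nonzero polynomial in $z$ variables, of degree at most $2z$. Hence $\Phi$ vanishes at $B$ to order at most $2z$. A determinant vanishes to order at least the corank, so $\dim(U^+\cap C_\Lambda(B))\leq\kappa+2z$. The same bound then holds for $\dim\big(T\cap(U+C_\Lambda(B))\big)$, and
$$\dim G|_T\geq\dim T-\kappa-2z.$$

\emph{Upper bound.} An element of $G$ is a combination of the equations \eqref{eq:chart}, with coefficients $\xi(\lambda)\in\Omega^s$, that vanishes on $U$. Take $f\in U\cap C_\Lambda(B)$ with all $f(\lambda)\neq0$. By \eqref{eq:chart}, its coordinates $a(\lambda)$ are all nonzero.

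Near $B$, the variety $\mathcal Z_0$ is smooth and the system restricted to $U$ has constant rank on it. So $f$ extends to a regular family of solutions on $\mathcal Z_0$ near $B$. Differentiating, we find that for every $\xi\in G$ the linear form
$$\dot B\longmapsto\sum_{\lambda\in\Lambda}a(\lambda)\,\dot B(\lambda)\,\xi(\lambda)^\tr$$
vanishes on the tangent space of $\mathcal Z_0$. It is therefore identically zero for $\xi$ in a subspace $G_0\subset G$ of codimension at most $z$.

Let $\xi\in G_0$. On a class $\{\lambda\}$ we get $\xi(\lambda)=0$. On a class $\{\lambda,\lambda^{-1}\}$ we get
$$a(\lambda)^\tr\,\xi(\lambda)=\xi(\lambda^{-1})^\tr\,a(\lambda^{-1}),$$
so $(\xi(\lambda),\xi(\lambda^{-1}))$ is a multiple of $(a(\lambda^{-1}),a(\lambda))$. In both cases $\dim G_0|_{T_i}\leq\dim T_i-1$. Hence
$$\dim G|_T\leq\dim T-\nu+z.$$

Comparing the two bounds gives $3z\geq\nu-\kappa$.
\end{proof}

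\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Take the base code from Lemma~\ref{lem:base}. A nonzero word of $C$ of weight at most $\delta n$ then has a spectrum of size $m\geq k^{1/3}$. By Lemma~\ref{lem:regular}, $B$ lies in one of the sets $\mathcal Z$ of Proposition~\ref{prop:codim}. For given $m$, there are $2^{rm+o(m)}$ choices for the spectrum, the window and $S$. Each $\mathcal Z$ is the projection of an open subset of the zero set, in $\mathbb A\times U$, of the $sm$ quadratic equations \eqref{eq:chart}. By \eqref{eq:prob}, the probability of failure is at most
$$\sum_{m\geq k^{1/3}}2^{3rm/2+o(m)}\,q^{-\Delta rm/24}=\sum_{m\geq k^{1/3}}2^{-rm/6+o(m)},$$
which tends to $0$.
\end{proof}

\section{Purely inseparable selfdual codes for automorphisms of large order}\label{sec:insep}

\emph{Throughout this section, $k=p^a$ with $a\geq1$, and $\varepsilon=r^{-1/16}$.} The symbols $O$ and $o$ now refer to $r\to\infty$, uniformly in $q$ and $k$.

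\begin{theorem}\label{thm:insep}
There is an absolute constant $r_0$ with the following property. For every admissible pair with $r\geq r_0$ and every $k=p^a$, there is a selfdual skew cyclic code in $\E_k$ of relative distance greater than $\delta:=\frac12-5\varepsilon$.
\end{theorem}

Set $t=Y-1$, so that $A=\F[t]/(t^k)$. This ring is self-injective, and $|\operatorname{Hom}_A(N,A)|=|N|$ for every finite module $N$. Let $\mathfrak I_m=t^{k-m}A_\K$ be the ideal of elements killed by $t^m$. The coefficients in $Y$ of such an element satisfy a linear recurrence of order $m$, so the first $m$ of them determine it. The \emph{level} of a word $f$ is the least $m$ with $t^mf=0$.

A word is \emph{light} if, for every $y\leq k$, its first $y$ blocks contain at most $\delta ry$ nonzero entries. Every word of weight at most $\delta n$ becomes light after multiplication by a power of $Y$. This is the usual cycle lemma: start just after a maximum of the partial sums of (block weight $-\,\delta r$).

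\subsection{Random frames}

If $p$ is odd, set $R=0$ and $s'=s$. If $p=2$, set $s'=s-1$ and $R=Aw_1+Aw_2$, where $w_1,w_2\in V$ satisfy $w_1\equiv1$ and $\Tr(w_2)\not\equiv0$ modulo $t$.

\begin{lemma}
We have $V=R\oplus R^\perp$, and $R^\perp$ has a hyperbolic basis $(u_i,v_i)_{i\leq s'}$.
\end{lemma}

\begin{proof}
Modulo $t$, the form $h$ is the trace form. If $p=2$, the Gram matrix of $w_1,w_2$ is invertible modulo $t$, which gives the direct sum. In all cases $R^\perp$ is hyperbolic modulo $t$, by Subsection~\ref{ssec:base}.

If $h(u,u)\equiv0\pmod t$, then $h(u,u)=c+\bar c$ for some $c\in tA$. This is clear for odd $p$. For $p=2$, our choice of $\zeta$ shows that $h(u,u)$ is the reduction of an invariant element of $\F[Y]/(Y^{2k}-1)$. Such elements are spanned by $1$, $Y^k$ and the $Y^i+Y^{-i}$. So $h(u,u)$ is a constant plus some $c+\bar c$. Reduction modulo $t$ shows that the constant is zero, and we replace $c$ by $c-c(1)$.

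Now lift a pair of a hyperbolic basis modulo $t$ to $u,v\in R^\perp$ with $h(u,v)=1$. Write $h(u,u)=c+\bar c$ and $h(v,v)=d+\bar d$ with $c,d\in tA$. The $t$-adic contraction $z\mapsto-c-z\bar zd$ has a fixed point $z\in tA$, and $u+zv$ is isotropic. Replace $u$ by this vector and rescale $v$ so that $h(u,v)=1$ again. If now $h(v,v)=d'+\bar d'$, then $(u,v-d'u)$ is a hyperbolic pair. We conclude by induction on its orthogonal complement.
\end{proof}

A \emph{random frame} is obtained by choosing $(w_1,w_2)$ uniformly subject to the above conditions (if $p=2$), and then a uniform hyperbolic basis of $R^\perp$. Let $L$ be the span of the $u_i$. The module $L$ (if $p$ is odd) or $L\oplus t^{k/2}R$ (if $p=2$) is its own orthogonal. The corresponding selfdual code is contained in
$$C^+:=C(L\oplus R).$$
We shall bound the distance of $C^+$. Put $a_i=h(\cdot,v_i)$ and $b_j=h(\cdot,u_j)$, so that $C^+$ is defined by the equations $b_j=0$.

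Let $I,J$ be disjoint subsets of $\{1,\dots,s'\}$. An \emph{$(I,J)$-move} chooses $B\in A^{I\times J}$ uniformly and performs the substitutions
$$u_j\leftarrow u_j+\sum_{i\in I}\bar B_{ij}v_i\quad(j\in J),\qquad u_i\leftarrow u_i-\sum_{j\in J}B_{ij}v_j\quad(i\in I).$$
For each $B$ this permutes the hyperbolic bases, so a move does not change the law of the frame. It fixes all the $a_i$, and the $b_j$ with $j\notin I\cup J$. For $j\in J$, it replaces $b_j$ by $b_j+\sum_{i\in I}a_iB_{ij}$. Exchanging the roles of $u_i$ and $v_i$ for $i\in I$ gives a \emph{dual move}. It fixes the $b_i$ with $i\in I$, and replaces $b_j$ by $b_j+\sum_{i\in I}b_iB_{ij}$ for $j\in J$.

Write $a_I=(a_i)_{i\in I}$. Fix a frame and a submodule $N\subset V$. By self-injectivity, each column of $B$ induces a uniform linear form on $a_I(N)\subset A^I$. Therefore
\begin{equation}\label{eq:move}
\Prob\big[\text{after an $(I,J)$-move, }b_j(N)=0\text{ for all }j\in J\big]\leq q^{-|J|\dim a_I(N)}.
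\end{equation}

\subsection{Words generating a large ideal}

We first show that most of the equations of $C^+$ already leave few light words. The remaining equations then eliminate those for which $N_f$ is large. Set $d_0=\lceil5/\varepsilon\rceil$.

\begin{lemma}\label{lem:few}
Let $J_0\subset\{1,\dots,s'\}$ omit at most $2\varepsilon r$ indices. With probability at least $1-2^{-r}$, the following holds for every $m\geq1$: at most $Q^{(2d_0+1)m}$ light words $f$ of level $m$ satisfy $b_j(f)=0$ for all $j\in J_0$.
\end{lemma}

\begin{proof}
Let $S$ be a set of at most $\delta rm$ positions in the first $m$ blocks. Let $U$ be the space of words killed by $t^m$ whose first $m$ blocks are supported in $S$. It has dimension at most $\delta rm$. Let $W(m,S)\subset U$ be defined by the equations $b_j=0$ for $j\in J_0$.

Suppose that $\dim_\K t^{m-1}W(m,S)>2d_0$. The common kernel of all the $a_i$ and $b_i$ on $t^{k-1}\E_k$ has dimension at most $2$. So either the $a_i$ or the $b_i$ have rank at least $d_0$ on $t^{m-1}W(m,S)$. We treat the first case; the second is the same with a dual move. Let $\varphi_i(f)\in\K$ be the coefficient of $t^{k-m}$ in $a_i(f)$. There is a set $I$ of size $d_0$ such that $(\varphi_i)_{i\in I}$ maps $W(m,S)$ onto $\K^{d_0}$.

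We bound the probability of this event for fixed $m$, $S$ and $I$. Put $J=J_0\setminus I$, so that $|J|\geq(\delta+\varepsilon)r$ for large $r$. We may regard the frame as the result of an $(I,J)$-move, and condition on the frame before the move. Write $B_{ij}=\sum_yB_{ijy}t^y$ with $B_{ijy}\in\F$. For $j\in J$ and $y<m$, the coefficient of $t^{k-m+y}$ in the new $b_j$ is $\sum_{i\in I}B_{ijy}\varphi_i$, plus a form on $U$ that involves only the $B_{ijy'}$ with $y'<y$. Lemma~\ref{lem:expose} applies to these $|J|m$ forms, and bounds the probability by
$$2^{rm}q^{-d_0\varepsilon rm}\leq2^{-4rm}.$$
There are at most $2^{rm}$ sets $S$, and at most $2^r$ choices for $I$ and the case. Summing over $m$, we find that with probability at least $1-2^{-r}$ we have $\dim_\K t^{m-1}W(m,S)\leq2d_0$ for all $m$ and $S$.

Assume this, and let $S$ be the support of the first $m$ blocks of a light word. The kernel of $t^{m-1}$ on $W(m,S)$ is contained in $W(m-1,S')$, where $S'$ is the support of the first $m-1$ blocks. By induction, $\dim_\K W(m,S)\leq2d_0m$. Since there are at most $2^{rm}\leq Q^m$ sets $S$, the lemma follows.
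\end{proof}

\begin{proposition}\label{prop:large}
There is a number $\beta=O(\varepsilon^{-3})$ such that, with probability $1-o(1)$, every word $f\in C^+$ of weight at most $\delta n$ satisfies $\dim N_f\leq\beta m$, where $m$ is its level.
\end{proposition}

\begin{proof}
It is enough to consider light words. Partition $\{1,\dots,s'\}$ into at most $1/\varepsilon$ sets $I$ of size at most $\varepsilon r$. For each $I$, choose a set $J$ of size $\lfloor\varepsilon r\rfloor$ disjoint from it, and let $J_0$ be the complement of $I\cup J$. Set $\beta'=(4d_0+4)/\varepsilon$.

An $(I,J)$-move changes neither the words counted in Lemma~\ref{lem:few} nor the map $a_I$. By \eqref{eq:move}, such a word with $\dim a_I(N_f)>\beta'm$ lies in $C^+$ after the move with probability at most $q^{-\varepsilon r\beta'm/2}=Q^{-(2d_0+2)m}$. So $C^+$ contains a light word with $\dim a_I(N_f)>\beta'm$ with probability at most $2^{-r}+\sum_{m\geq1}Q^{-m}\leq3\cdot2^{-r}$.

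With probability $1-o(1)$, this happens for no $I$. The common kernel of the $a_i$ on $N_f\subset L\oplus R$ is $N_f\cap R$, which has dimension at most $2m$. Hence $\dim N_f\leq(2+\beta'/\varepsilon)m$.
\end{proof}

\subsection{Words generating a small ideal}

The word $\iota(t^{k-1})$ is the all-one word. In characteristic $2$ it belongs to every selfdual code, so we discount it. For a submodule $N\subset V$ of dimension $D$, set $D^\flat=D-1$ if $t^{k-1}\in N$, and $D^\flat=D$ otherwise.

The next proposition is the main counting step. It says, roughly, that words of relative weight $\delta$ generate only about $Q^{\delta D}$ small ideals of dimension $D$. It does not involve the random code.

\begin{proposition}\label{prop:small}
Let $\delta$ be any number in $(0,1-\varepsilon)$, and let $\beta=O(\varepsilon^{-3})$. For large $r$, there is a family $\mathcal N$ of submodules of $V$ such that:
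\begin{enumerate}
\item[(a)] if $f\neq0$ has weight at most $\delta n$, level $m$ and $\dim N_f\leq\beta m$, then $N_f$ contains a member of $\mathcal N$;
\item[(b)] every member has $O(r^{1/4})$ generators and satisfies $D^\flat\geq1$;
\item[(c)] for every $d\geq1$, at most $Q^{(\delta+\varepsilon+o(\varepsilon))d}$ members have $D^\flat=d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a prime $e\in[r^{1/3},2r^{1/3}]$ not dividing $r$. This is possible for large $r$, since at most three primes of that size divide $r$. Then $\sigma:\kappa\mapsto\kappa^{q^e}$ generates $\operatorname{Gal}(\K/\F)$. For $i\in\mathbb Z$, define $i'\in[0,r)$ by $\theta^{i'}=\sigma^i$. For a word $f$, put $g_i(f)=x_{i'}f_{i'}$. Thus
\begin{equation}\label{eq:g}
g_i\Big(\sum_l\alpha_l\,\iota(w_l)\Big)=\sum_l\alpha_l\,\sigma^i(w_l)\qquad(\alpha_l\in A_\K,\ w_l\in V).
\end{equation}
Set $j=\lceil r^{7/12}\rceil$. We shall use only $g_0,\dots,g_{j-1}$, which keeps the number of supports small.

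\emph{Definition of the family.} Let $f$ be as in (a). By averaging, after multiplying $f$ by a power of $X$, the polynomials $f_{i'}$ with $0\leq i<j$ have total weight at most $\delta jk$. By the cycle lemma we may also assume that, for every $\nu$, their first $\nu$ coefficients contain at most $\delta j\nu$ nonzero entries in all.

Let $S_i$ be the support of the first $m$ coefficients of $f_{i'}$. Let $U_i$ be $x_{i'}$ times the space of elements of $\mathfrak I_m$ whose first $m$ coefficients are supported in $S_i$. Then $g_i(f)\in U_i$, and
$$\psi(\nu):=\sum_{i<j}\dim_\K(U_i\cap\mathfrak I_\nu)-(\delta+\varepsilon)j\nu\leq-\varepsilon j\nu\qquad(0\leq\nu\leq m).$$
Put $y_0=\lfloor\varepsilon m/2\rfloor$, and let $y$ be the least maximizer of $\psi$ on $[y_0,m]$. From $-\varepsilon jy\geq\psi(y)\geq\psi(y_0)\geq-jy_0$ we get $y\leq y_0/\varepsilon\leq m/2$.

Set $U'_i=t^yU_i$. For $\nu\leq m-y$, the space $U'_i\cap\mathfrak I_\nu$ is isomorphic to $(U_i\cap\mathfrak I_{\nu+y})/(U_i\cap\mathfrak I_y)$. The choice of $y$ therefore gives
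\begin{equation}\label{eq:balanced}
\sum_{i<j}\dim_\K(U'_i\cap\mathfrak I_\nu)\leq(\delta+\varepsilon)j\nu.
\end{equation}
This extends to all $\nu$, since $U'_i\subset\mathfrak I_{m-y}$.

We let $\mathcal N$ consist of all the modules $N=t^yN_f=N_{t^yf}$ obtained in this way. Property (a) is clear. The minimal number $\rho$ of generators of $N$ is the number of cyclic summands of $N_f$ of dimension greater than $y$. So $\rho\leq\beta m/(y_0+1)\leq2\beta/\varepsilon=O(r^{1/4})$. Also $D\geq m-y\geq m/2$. If $D^\flat=0$, then $m\leq2$, so $y=0$ and $f$ is a nonzero constant word, contrary to the bound on its weight. This proves (b).

\emph{Reduction to counting generators.} Write $N=\bigoplus_{l<\rho}Aw_l$ with $\dim Aw_l=\mu_l$, so that $w_l\in\mathfrak I_{\mu_l}$ and $\sum\mu_l=D$. Then $t^yf=\sum_l\alpha_l\,\iota(w_l)$ for some $\alpha_l\in A_\K$. The components of $t^yf$ on a basis of $\K/\F$ generate $N/tN$. Hence the residues of the $\alpha_l$ modulo $t$ are linearly independent over $\F$.

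We fix $D$, $m$, the $S_i$ and the $\mu_l$. If $t^{k-1}\in N$, we also fix coefficients $c_l\in A/(t^{\mu_l})$ with $\sum c_lw_l=t^{k-1}$. Since $m\leq2D\leq4D^\flat$, the number of choices for given $D^\flat$ is $2^{O(jD^\flat)}q^{O(D^\flat)}=Q^{o(\varepsilon)D^\flat}$. These data determine the $U'_i$. It remains to count the columns $w=(w_l)_{l<\rho}$.

Let $A_\Omega=\Omega[t]/(t^k)$ and $\mathcal M=\prod_lt^{k-\mu_l}A_\Omega$, a space of dimension $D$. If $t^{k-1}\in N$, let $\mathcal M^\flat$ be the affine subspace of all $z\in\mathcal M$ with $\sum c_lz_l=t^{k-1}$. Otherwise let $\mathcal M^\flat=\mathcal M$. In both cases $\mathcal M^\flat$ contains every $\sigma^i(w)$, and it is a translate of an $A_\Omega$-submodule $\mathcal M_0$ of dimension at most $D^\flat$.

\emph{A variety containing $j$ consecutive conjugates.} For an integer $b$, let $\mathcal Z_b$ be the set of $(z^{(0)},\dots,z^{(j-1)})\in(\mathcal M^\flat)^j$ for which some $G\in\mathrm{GL}_\rho(\Omega[t]/(t^m))$ satisfies
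\begin{equation}\label{eq:Zb}
(Gz^{(i)})_c\in\sigma^{b+c}(U'_{i-c})\otimes_\K\Omega\qquad(0\leq c<\rho\leq i<j).
\end{equation}
These are at most $j\rho m$ quadratic equations in $G$ and the $z^{(i)}$.

The point $(\sigma^{b+i}(w))_{i<j}$ lies in $\mathcal Z_b$. Indeed, the matrix $G=(\sigma^{b+c}(\alpha_l))_{c,l}$ is an invertible Moore matrix modulo $t$, and \eqref{eq:g} gives
$$\big(G\,\sigma^{b+i}(w)\big)_c=\sigma^{b+c}\big(g_{i-c}(t^yf)\big).$$

To bound $\dim\mathcal Z_b$, fix $G$. Consider the elements of $G\mathcal M_0$ whose coordinates of index less than $c$ vanish. Their coordinates of index $c$ form an ideal $t^{k-\nu_c}A_\Omega$, and $\sum_c\nu_c=\dim\mathcal M_0\leq D^\flat$. For each $i\geq\rho$, the solutions $z^{(i)}$ of \eqref{eq:Zb} thus form a space of dimension at most $\sum_c\dim_\K(U'_{i-c}\cap\mathfrak I_{\nu_c})$. We sum over $i$ using \eqref{eq:balanced}, then add the parameters for $G$ and for the $z^{(i)}$ with $i<\rho$. This gives
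$$\dim\mathcal Z_b\leq(\delta+\varepsilon)jD^\flat+\rho^2m+\rho D.$$

\emph{Counting points.} Put $r_1=\lceil r/e\rceil$ and $r_2=\lfloor r/(ej)\rfloor$. The point $(\sigma^i(w))_{i<r_1}$ lies in
$$\mathcal Z_0\times\mathcal Z_j\times\dots\times\mathcal Z_{(r_2-1)j}\times\mathcal M^{\,r_1-r_2j},$$
where $r_1-r_2j\leq j+1$. In the coordinates given by the powers of $t$, it also satisfies the coordinatewise equations
$$z^{(i+1)}=(z^{(i)})^{q^e}\quad(i<r_1-1),\qquad z^{(0)}=(z^{(r_1-1)})^{q^{r-e(r_1-1)}}.$$
These have degree at most $q^e$ and define a finite set. By Lemma~\ref{lem:bezout}, with at most $r_2j\rho m$ quadratic equations, the logarithm in base $Q$ of the number of possible $w$ is at most
$$(\delta+\varepsilon)D^\flat+\frac{\rho m}{e}+\frac{\rho^2m+\rho D}{j}+\frac{e(j+1)D}{r}.$$
Each of the last three terms is $O(r^{-1/12})D^\flat=o(\varepsilon)D^\flat$. This proves (c).
\end{proof}

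\begin{lemma}\label{lem:contain}
For $N\in\mathcal N$, we have $\Prob[N\subset L\oplus R]\leq Q^{-(1/2-o(\varepsilon))D^\flat}$.
\end{lemma}

\begin{proof}
Let $\rho$ be the minimal number of generators of $N$. Condition on $R$, and put $\ell=\dim(N\cap R)$. Let $N'$ be the projection of $N$ to $R^\perp$. It has dimension $D-\ell$ and at most $\rho$ generators.

If $N\subset L\oplus R$, then $N'\subset L$, so the $a_i$ are jointly injective on $N'$. The socle of $N'$ has dimension at most $\rho$, so $a_I$ is injective on $N'$ for some $I$ with $|I|\leq\rho$. There are at most $r^\rho\leq r^D$ such sets. Applying \eqref{eq:move} with $J$ the complement of $I$, we bound the conditional probability by
$$r^Dq^{-(s'-\rho)(D-\ell)}.$$
If $p$ is odd, then $\ell=0$ and we are done.

Let $p=2$. We claim that a fixed submodule $M\subset V$ of dimension $\ell'$ lies in $R$ with probability at most $2q^{2\ell'}Q^{1-\ell'}$. If $M\subset R$, the inclusion $M\to V$ is the composite of an injection $M\to A^2$ with $(w_1,w_2):A^2\to V$. There are at most $q^{2\ell'}$ injections. If $w_1,w_2$ were uniform in $V$, each composite would be uniform in $\operatorname{Hom}_A(M,V)$, a set of size $Q^{\ell'}$. Our conditions on $w_1,w_2$ hold with probability at least $1/(2Q)$, and the claim follows.

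Apply the claim to $M=(N\cap R)+\F t^{k-1}$. This module lies in $R$ and has dimension $\ell'=\ell+1-(D-D^\flat)\geq1$. Since $N\cap R$ is generated by two elements of $N$, there are at most $q^{2D}$ possibilities for $M$. Hence a given value of $\ell$ occurs with probability at most $q^{O(D)}q^{-r(\ell-D+D^\flat)}$. Multiplying by the conditional bound and summing over $\ell$, we obtain $r^Dq^{O(D)}q^{-(s'-\rho)D^\flat}$. This is of the required form, since $D\leq2D^\flat$ and $\rho=o(\varepsilon r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:insep}]
By Proposition~\ref{prop:small}(c) and Lemma~\ref{lem:contain}, the module $L\oplus R$ contains a member of $\mathcal N$ with probability at most
$$\sum_{d\geq1}Q^{(\delta+\varepsilon-1/2+o(\varepsilon))d}\leq\sum_{d\geq1}2^{-3\varepsilon rd}=o(1).$$
By Propositions~\ref{prop:large} and~\ref{prop:small}(a), it follows that, with probability $1-o(1)$, the code $C^+$ has no nonzero word of weight at most $\delta n$. The same then holds for its selfdual subcode.
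\end{proof}

\subsection{Proofs of the main theorems}

We choose $c_0\geq5$ so large that $c_0r^{-1/16}\geq1$ whenever $r$ is too small for the arguments of this section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eta\geq1/2$, any of the codes of Subsection~\ref{ssec:randomsep} will do. Otherwise apply Theorem~\ref{thm:sep} or Theorem~\ref{thm:insep}, according to which term realizes the minimum in $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Theorem~\ref{thm:main} gives relative distance at least $1/4$ for all but finitely many admissible pairs. Proposition~\ref{prop:good} gives a positive relative distance for each of the remaining ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Let $k=p^a$ and $c=r-l$. Choose a uniform basis $a_1,\dots,a_l,b_1,\dots,b_c$ of $\operatorname{Hom}_A(V,A)$. The equations $b_j=0$ define a skew cyclic code $C$ of rate $l/r$. A move now takes any set $I$ of basis forms and a set $J$ of forms $b_j$ disjoint from $I$. It adds to each form in $J$ an independent uniform $A$-linear combination of those in $I$. This preserves the law of the basis and changes no form outside $J$, and \eqref{eq:move} still holds.

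First take $\delta=c/r-4/\log_2q$, which we may assume positive. A light word $f\in C$ of level $m\geq1$ has $t^{m-1}a_i(f)\neq0$ for some $i$. Fix $m$, $i$ and the support $S$ of the first $m$ blocks. Apply Lemma~\ref{lem:expose} as in the proof of Lemma~\ref{lem:few}, with $I=\{a_i\}$ and $J$ the set of all the $b_j$. Such a word exists with probability at most $2^{rm}q^{-(c-\delta r)m}=2^{-3rm}$. The total probability of failure is at most $\sum_{m\geq1}r\,2^{-2rm}<1$.

Next take $r$ large and $\delta=c/r-5\varepsilon$, again assumed positive. Lemma~\ref{lem:few} holds with the same proof for $J_0\subset\{1,\dots,c\}$, because $c-2\varepsilon r-d_0\geq(\delta+\varepsilon)r$. In the proof of Proposition~\ref{prop:large}, take for $I$ the set of all the $a_i$, for $J$ any $\lfloor\varepsilon r\rfloor$ of the $b_j$, and for $J_0$ the other $b_j$. Since $a_I$ is injective on $N_f$ for $f\in C$, the conclusion of that proposition holds for $C$. Finally, the first part of the proof of Lemma~\ref{lem:contain}, with $R=0$ and $J$ the set of all the $b_j$, gives $\Prob[C(N)\subset C]\leq r^Dq^{-cD}$ for $N\in\mathcal N$. By Proposition~\ref{prop:small}, the code $C$ has a nonzero word of weight at most $\delta n$ with probability at most
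$$o(1)+\sum_{d\geq1}Q^{(\delta+\varepsilon-c/r+o(\varepsilon))d}=o(1).\qedhere$$
\end{proof}

\end{document}
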